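\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathsf L}}
\newcommand{\cten}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ca}{\mathcal A}
\newcommand{\co}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\DP}{\mathbf{DPic}}
\newcommand{\Out}{\mathbf{Out}}
\DeclareMathOperator{\dpic}{DPic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Hochschild cohomology and derived Picard schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

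\begin{abstract}
Let $A$ be a dg algebra whose cohomology is finite-dimensional in each degree (and bounded above, if the characteristic is positive). We show that its derived Picard group is a formal group scheme with Lie algebra $HH^1(A)$. We deduce a derived invariance theorem for the identity component of the group of outer $A_\infty$-automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Keller \cite{Keller04} proved that the shifted Hochschild cohomology of a dg algebra $A$ is the Lie algebra of the derived Picard group \cite{RZ} \cite{Yek99} of $A$. In his theorem the group is a functor, and only its values on a few Artinian algebras play a role. One would like it to be a geometric object. This is known for finite-dimensional algebras \cite{Yek04} \cite{Rouquier}, for smooth projective varieties \cite{Rouquier} \cite{Rosay} and, by a theorem of To\"en and Vaqui\'e \cite[Cor.~3.24]{TV}, for smooth and proper dg algebras. In these cases one obtains a group scheme locally of finite type. For general dg algebras, the results we know of are either infinitesimal \cite{Francis} \cite{Lurie} \cite{Farr} or concern a part of the group. In particular, Opper \cite{Opper1} integrates a subspace of $HH^1(A)$ in characteristic zero. For finite-dimensional graded algebras he also proposes a candidate for the identity component, and conjectures that it is a derived invariant under additional assumptions.

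We will prove representability without smoothness and with much less than properness. In characteristic zero it suffices that the perfect derived category of $A$ be Hom-finite. In positive characteristic we also ask that $H^*A$ be bounded above, so that proper dg algebras are covered over every field. The derived Picard group is then a formal group scheme with Lie algebra $HH^1(A)$. It contains the affine group scheme of outer $A_\infty$-automorphisms, and the quotient is a finite-dimensional formal scheme. It follows that Opper's candidate is the identity component, in any characteristic, whenever the algebra has no nonzero central element of degree one. Examples show that neither the word `formal' nor either of the two hypotheses can be omitted.

\section{Reminder on derived Picard groups}

\subsection{Invertible bimodules}\label{Invertible}
Let $k$ be a field and $A$ a dg $k$-algebra. A \emph{ring} will be a commutative $k$-algebra concentrated in degree $0$, and we write $M_R=M\ten_k R$. Let $\cd A_R$ be the derived category of right dg $A_R$-modules. Let $\dpic_A(R)$ be the group of isomorphism classes of objects of $\cd(A^{op}\ten A_R)$ which are invertible for $\lten_{A_R}$. A bimodule $X$ is invertible if and only if the right module $X_A$ is a compact generator and $A_R\to\REnd(X_A)$ is a quasi-isomorphism \cite{Keller94}.

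\begin{lemma}
Let $J\subset R$ be a nilpotent ideal. A module is a compact generator, and a bimodule is invertible, as soon as its derived reduction modulo $J$ is.
\end{lemma}

\begin{proof}
Each module $M$ is an iterated extension of the modules $M\lten_R J^i/J^{i+1}$. These are restricted from $A_{R/J}$ and commute with sums in $M$. By adjunction, a module $P$ is therefore compact if its reduction is. Moreover, $M$ vanishes if its reduction does. The remaining claims follow, since $\RHom(P,?)$ commutes with reduction for compact $P$.
\end{proof}

\subsection{Keller's theorem}\label{KellerThm}
Call a complex of $R$-modules \emph{cofibrant} if it is h-projective with projective components. This property is stable under base change. A complex of projectives is cofibrant if it is bounded above, or if $R$ has finite global dimension.

Keller works in the relative derived category, where one only inverts the morphisms which are homotopy equivalences over $R$. For bimodules which are cofibrant over $R$, this changes neither the morphisms nor the tensor product. The degree zero part of his theorem \cite[Sect.~4]{Keller04} reads as follows.

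\begin{theorem}
The deformations of the bimodule $A$ over $k[\eps]/(\eps^2)$ in the relative derived category are classified by $HH^1(A)$. The bracket defined by commutators over $k[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$ is opposite to the Gerstenhaber bracket. This identification is functorial with respect to invertible bimodules.
\end{theorem}

\subsection{Sheaves and orbits}\label{Orbits}
A \emph{sheaf} is an fpqc sheaf on the rings of a fixed universe. We write $|F|$ for the set of classes of field-valued points of $F$. All our immersions are finitely presented, unless they are called closed. A \emph{formal scheme} is a sheaf covered by open subsheaves of the form $\Spf\Lambda=\varinjlim\Spec\Lambda/\mathfrak a^n$, with $\mathfrak a$ finitely generated.

Our affine group schemes will have coordinate rings of countable dimension. Such a group is the limit of a sequence of algebraic groups with faithfully flat transition maps. Images of homomorphisms are closed subgroups, and quotients by normal closed subgroups are affine \cite[III, \S3]{DG}. A torsor over a ring is the limit of the induced torsors under the algebraic quotients. So it is affine and faithfully flat, it has a rational point if the base is an algebraically closed field, and it is formally smooth in characteristic zero.

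\begin{lemma}
Let such a group $\Gamma$ act on an affine scheme $\ca$ whose coordinate ring has countable dimension. The orbit of a point $a\in\ca(k)$, taken as a sheaf, is an intersection of $\Gamma$-stable immersions.
\end{lemma}

\begin{proof}
Write $\ca=\varprojlim\ca_n$ and $\Gamma=\varprojlim\Gamma_n$, with $\Gamma_n$ algebraic and acting on the finite type scheme $\ca_n$. The orbit $\Omega_n$ of the image of $a$ is a locally closed subscheme of $\ca_n$, isomorphic to the quotient of $\Gamma_n$ by the stabilizer $S_n$. Suppose that $a'\in\ca(R)$ maps into every $\Omega_n$. The transporter $T_n$ from $a$ to $a'$ at level $n$ is an $S_n$-torsor over $R$. The images of the maps $S_l\to S_n$ become stationary, equal to some $S_n'$. Hence the images of the $T_l$ in $T_n$ become stationary, equal to an $S_n'$-torsor $T_n'$. The maps $T'_{n+1}\to T'_n$ are faithfully flat. So the transporter $\varprojlim T_n=\varprojlim T'_n$ is faithfully flat over $R$, and $a'$ lies in the orbit.
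\end{proof}

\section{Reminder on minimal models}\label{Models}

Suppose that the components of $V=H^*A$ are finite-dimensional, and let $C=\bigoplus_{n\geq0}V[1]^{\ten n}$ be the tensor coalgebra. The minimal $A_\infty$-structures on $V_R$ are the $R$-points of an affine scheme $\ca$. The automorphisms of the graded coaugmented coalgebra $C_R$ are the $R$-points of an affine group scheme $\Gamma$ acting on $\ca$, cf.\ \cite{Seidel} \cite{Polishchuk}. Indeed, the value of a homogeneous multilinear map on a tuple of basis vectors has only finitely many coordinates, so that compositions are given by polynomials. Fix a minimal model $\mu\in\ca(k)$ of $A$ and let $\Aut_\infty\subset\Gamma$ be its stabilizer.

We will use the following standard facts \cite{Lefevre} \cite[5.7--5.8]{Keller04}. They are usually stated over a field. Their proofs use only the bar resolution and the homological perturbation lemma, and so apply to cofibrant complexes over a ring.
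\begin{itemize}
\item[a)] Let $P\in\cd A_R$ be a compact generator with $H^*\REnd(P)\cong V_R$ as graded modules. Then $\REnd(P)$ has a minimal model $\mu_P\in\ca(R)$, unique up to $\Gamma(R)$ and compatible with base change. The module $P$ underlies an invertible bimodule if and only if $\mu_P\in\Gamma(R)\mu$.
\item[b)] The category $\cd A_R$ is equivalent to the homotopy category of the homotopy unital $A_\infty$-modules over $V_R$ whose underlying complex is cofibrant. The same holds for bimodules. Such a structure on $M$ is a differential on the cofree comodule $M\ten C$, resp.\ $C\ten M\ten C$, and it can be transferred along homotopy equivalences of complexes. A quasi-isomorphism between minimal modules is an isomorphism of comodules.
\item[c)] Twisting the left coaction on $C\ten V_R\ten C$ by an automorphism $\varphi$ of the dg coalgebra $C_R$ gives an $A_\infty$-bimodule ${}_\varphi V$. This defines an anti-homomorphism $\Aut_\infty(R)\to\dpic_A(R)$, whose image consists of the $X$ with $X_A\cong A_R$. The coderivations of $C$, not required to preserve the coaugmentation, form the shifted Hochschild complex. For a $0$-cocycle $\partial$, twisting by $1+\eps\partial$ gives the first order deformation of class $\pm[\partial]$.
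\end{itemize}

Let $M$ be either the right $A_\infty$-module $V$ or the $A_\infty$-bimodule $V$, and let $\ce$ be the dg algebra of endomorphisms of the associated comodule. It is the dual of a complex $\ce^\vee$ of vector spaces. For a vector space $J$, put $\ce_J=\Hom_k(\ce^\vee,J)$, so that $\ce_R$ is the endomorphism algebra of $M_R$. In the first case $H^*\ce_J=V\ten J$. In the second, $H^*\ce_J$ is a completed tensor product $HH^*(A)\cten J$, which in each degree is a product of copies of $J$.

Let $\fz\subset H^1A$ be the degree one part of the graded centre of $H^*A$. Forgetting the left action gives a map $\chi:HH^1(A)\to\fz$.

\section{The derived Picard scheme}

\subsection{The main theorem}\label{Main}
Let $\DP_A$ be the sheaf associated with $\dpic_A$. Let $\Out_A\subset\DP_A$ be the image of $\Aut_\infty$. For a finite-dimensional algebra, it is the usual group scheme of outer automorphisms.

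\begin{theorem}
Suppose that $H^iA$ is finite-dimensional for each $i$. If $k$ has positive characteristic, suppose moreover that $H^iA=0$ for $i\gg0$.
\begin{itemize}
\item[a)] The sheaf $\DP_A$ is a separated formal group scheme. For each algebraically closed field $K\supset k$, we have $\DP_A(K)=\dpic_A(K)$.
\item[b)] Its Lie algebra is canonically isomorphic to $HH^1(A)^{op}$. The group and this isomorphism are functorial with respect to invertible bimodules.
\item[c)] The subgroup $\Out_A$ is a closed affine subgroup scheme. The quotient $O=\Out_A\backslash\DP_A$ is a separated formal scheme, locally formally of finite type over $k$. It has countably many connected components, all quasi-compact. Its tangent space at the base point embeds into $\fz$.
\item[d)] Suppose that $k$ has characteristic zero. Let $r$ be the rank of $\chi$ and $m$ the dimension of $O_{red}$. The completion of $O$ at the base point is $\Spf k[[t_1,\dots,t_r]]$. The reduced subscheme of $\DP_A$ is a group scheme, whose Lie algebra contains $\ker\chi$ and has codimension $r-m$ in $HH^1(A)$. The group $\DP_A$ is a scheme if and only if $r=m$.
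\end{itemize}
\end{theorem}

The hypotheses are invariant under derived equivalence. They hold for all proper dg algebras, for Ginzburg algebras of Jacobi-finite quivers with potential, and for chains on the loop space of a simply connected finite complex. In characteristic zero they hold for every enhanced Hom-finite triangulated category with a classical generator, for instance the stable category of a finite-dimensional self-injective algebra.

Our test rings are concentrated in degree $0$, and we do not prove representability on the dg test algebras of \cite{Keller04}. The other Hochschild cohomology groups appear as representations: since $R\mapsto HH^i(A)\cten R$ is a sheaf, the action of $\dpic_A$ on it by conjugation extends to $\DP_A$.

\subsection{The identity component}\label{Identity}
\begin{corollary}
Under the hypotheses of the theorem, suppose that $\fz=0$, or that $k$ has characteristic zero and $\chi=0$. Then $\DP_A$ is a group scheme and $\Out_A$ is an open subgroup of countable index. If $B$ satisfies the same conditions, each invertible $A$-$B$-bimodule induces an isomorphism of identity components $\Out_A^0\cong\Out_B^0$.
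\end{corollary}

Indeed, the tangent space of $O$ vanishes, so that $O$ is \'etale by homogeneity.

For finite-dimensional algebras, the last assertion is due to Huisgen-Zimmermann and Saor\'in \cite{HS} and to Rouquier \cite{Rouquier}. Now let $A$ be a finite-dimensional graded algebra and let $k$ be algebraically closed. Then $\Aut_\infty=\Aut_+\rtimes\Aut(A)$, where $\Aut_+$ is the group of $A_\infty$-isotopies, defined by $\varphi_1=1$. The grading gives a one-parameter subgroup of $\Aut(A)$ which acts on $\varphi_n$ with weight $n-1$. It contracts $\Aut_+$ to the identity, so $\Aut_+$ is connected. Hence $\Out^0_A(k)$ is generated by the isotopies and by $\Aut(A)^0(k)$. This is the group whose invariance is conjectured, under additional assumptions, in \cite[Conj.~4.10]{Opper1} and verified for graded gentle algebras in \cite{Opper2}. The corollary proves the invariance for all graded algebras with $\fz=0$.

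Some assumption is necessary, cf.\ \cite{Opper2}. For the generators $\co\oplus\co(1)$ and $\co\oplus\co_p$ on the projective line, $\Out^0$ is $PGL_2$ and the stabilizer of $p$, respectively.

\subsection{Three examples}\label{Examples}
\emph{The group need not be a scheme.} Let $A=k[x]/(x^2)$, with $x$ of degree $1$ and $d=0$. For nilpotent $t\in R$, multiplication by $tx$ is a differential making $A_R$ into an invertible bimodule. Since $\dim\fz=1$, the completion of $O$ is $\Spf k[[t]]$. Over any field $K$, Koszul duality identifies the perfect $A_K$-modules with the bounded complexes of finite-dimensional nilpotent $K[t]$-modules. Among these, only the shifts of the simple module have endomorphism algebra $K$. Thus $O=\coprod_{\mathbf Z}\Spf k[[t]]$. As $\DP_A$ is faithfully flat over $O$, it is not a scheme.

\emph{Smoothness cannot replace Hom-finiteness.} Let $A=k\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$, where $q\in k^\times$ is not a root of unity. This algebra is homologically smooth. Rescaling $x$ gives a homomorphism $\mathbf G_m\to\DP_A$. Over any field the units of $A$ are the monomials, so the points of the kernel are the powers of $q$. They do not form a closed subset. Hence $\DP_A$ is not a formal scheme, nor even an ind-scheme.

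\emph{The upper bound is needed in positive characteristic.} Let $k$ have characteristic $2$ and let $A=k[u,u^{-1}]$, with $u$ of degree $1$. The central element $u$ defines a class in $HH^1(A)$. A first order deformation with this class would be the shifted cone over an isomorphism. It would vanish in the derived category, and so could not reduce to $A$. Thus part b) fails.

\section{Proof of the main theorem}

\subsection{Outline of the proof}
Write $G=\DP_A$. We let $G$ act on a sheaf $N$ of compact generators and study the orbit of $A$, which is $O$. The idea of using the action on a moduli space of objects goes back to \cite{HS} \cite{Rouquier} \cite{TV}. Here $N$ is not an algebraic space in general, and $O$ is cut out in it by infinitely many conditions. However, the diagonal of $N$ is an immersion (\ref{Generators}), the stabilizer is affine (\ref{Stabilizer}), and the completion of $O$ is Noetherian (\ref{Infinitesimal}). This bounds the dimension of the varieties in $O$. The main point is that a variety of maximal dimension cannot be moved off itself by $G$ (\ref{Rigidity}). It follows that such a variety is generically open in $O$ up to nilpotents (\ref{Charts}). We recover the nilpotents with a tubular neighbourhood (\ref{Tubular}).

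\subsection{The sheaf of generators}\label{Generators}
Let $P,Q\in\cd A_R$ be compact and put $L=\RHom(P,Q)$. The formation of $L$ commutes with derived base change. Say that $L$ is \emph{flat in degree $i$} if $H^iL$ is finitely generated projective and $H^iL\ten_RM\to H^i(L\lten_RM)$ is bijective for all $R$-modules $M$.

\begin{lemma}
The locus in $\Spec R$ where $L$ is flat in degrees $i$ and $i+1$, with given ranks $a$ and $b$, is represented by an immersion. It is open if $a=b=0$.
\end{lemma}

\begin{proof}
The complex $L$ lies in the thick subcategory generated by $V_R$. So it is the image of an idempotent $e$ of a cofibrant complex of finitely generated free modules. The cone $L^+\cong L\oplus L[1]$ of $1-e$ is again such a complex. The points $\mathfrak p$ where $H^i(L^+\ten\kappa(\mathfrak p))$ has dimension $a+b$ form a constructible locally closed set. Near such a point, we can split off contractible summands so that the component of degree $i$ has rank $a+b$. Flatness of rank $a+b$ after a base change then means that the two adjacent differentials vanish, by Nakayama's lemma. On this locus, the ranks of the two summands are locally constant.
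\end{proof}

Let $N^{pre}(R)$ be the set of isomorphism classes of compact generators $P$ of $\cd A_R$ such that $\REnd(P)$ is flat in degrees $0$ and $1$, with ranks $\dim V^0$ and $\dim V^1$. Compact modules and their morphisms commute with filtered colimits of rings \cite[Lemma~2.10]{TV}. A module $P$ generates if and only if $A_R$ is a summand of a finite iterated extension of shifts of $P$. So $N^{pre}$ commutes with filtered colimits, and so does its fppf sheafification $N^\flat$ \cite[049O]{Stacks}. Let $N$ be its fpqc sheafification.

\begin{proposition}
The diagonal of $N$ is an immersion. Two modules with the same class in $N(R)$ become isomorphic over an \'etale cover. We have $N^\flat\subset N$, and $N^{pre}(K)=N(K)$ for algebraically closed $K$.
\end{proposition}

\begin{proof}
Let $P,Q\in N^{pre}(R)$. They can only become isomorphic on the locus $Z$ where $L=\RHom(P,Q)$ is flat in degrees $0$ and $1$ with the ranks above. Over the total space of the vector bundle $H^0(L_Z)$ we have, locally, a universal morphism $P\to Q$. It is invertible exactly on the quasi-compact open subset where $\REnd$ of its cone is flat of rank $0$ in degrees $0$ and $1$. This subset is smooth over $Z$. So its image is open in $Z$, represents the locus $P=Q$, and has an \'etale cover over which $P\cong Q$. Immersions descend along faithfully flat maps, which gives the first three claims.

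An element $x\in N(K)$ becomes a module over some nonzero $K$-algebra. This module is defined over a finitely generated subalgebra $R$. The locus in $\Spec R$ where it equals $x$ is not empty, and so has a $K$-point. Finally, \'etale covers of $K$ split.
\end{proof}

The group $G$ acts on $N$ on the right by $PX=P\lten_{A_R}X$, and $\dpic_A$ preserves $N^\flat$. Let $x_0$ be the class of $A$. By fact c) of section~\ref{Models}, its stabilizer is $\Out_A$. So its orbit is the sheaf $O$ of the theorem.

\subsection{The stabilizer}\label{Stabilizer}
\begin{proposition}
\begin{itemize}
\item[a)] The sheaf $\Out_A$ is an affine group scheme. For algebraically closed $K$, the map $\Aut_\infty(K)\to\Out_A(K)$ is onto.
\item[b)] A bimodule which is trivial in $G(R)$ becomes trivial over an \'etale cover.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the pairs $(\varphi,u)$ formed by $\varphi\in\Aut_\infty(R)$ and an isomorphism of $A_\infty$-bimodules $u:V_R\to{}_\varphi V$. Such a $u$ is an automorphism of the complex $C\ten V_R\ten C$ which is colinear on the right and $\varphi$-colinear on the left. These pairs form an affine group scheme under composition, for the same reason as $\Gamma$ does. By fact b) of section~\ref{Models}, its image $I$ in $\Aut_\infty$ is the kernel of the map to $G$. So $I$ is a closed normal subgroup, $\Out_A$ is opposite to $\Aut_\infty/I$, and a) follows from \ref{Orbits}.

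For b), we may assume by \ref{Generators} that the bimodule is ${}_\varphi V$, with $\varphi\in I(R)$. The isomorphisms $u$ form a torsor under the group of units of $Z^0\ce$, where $\ce$ is taken for the bimodule $V$. The space $C\ten V\ten C$ is an increasing union of finite-dimensional $\ce^0$-stable subspaces containing $1\ten1\ten1$. Thus $Z^0\ce$ is the limit of its images $Z_n$ in their endomorphism algebras. The linear term of a cocycle is a map of graded $V$-bimodules. So a cocycle which kills $1\ten1\ten1$ has zero linear term and lowers the tensor length. Therefore the surjections $Z_{n+1}\to Z_n$ have nilpotent kernels, and the kernels of the maps $Z_{n+1}^\times\to Z_n^\times$ are iterated extensions of additive groups. Over an affine base, our torsor is thus trivial as soon as the induced torsor under the smooth group $Z_0^\times$ is.
\end{proof}

\subsection{The equations of the orbit}\label{Equations}
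\begin{proposition}
There is a sheaf $O\subset N'\subset N$ such that both inclusions are intersections of immersions. Moreover:
\begin{itemize}
\item[a)] If $R$ is reduced and $x\in N(R)$ maps all points to $|O|$, then $x\in O(R)$.
\item[b)] If $R$ is a local domain and $x\in N(R)$ maps the closed point and the generic point to $|O|$, then $x\in O(R)$.
\item[c)] If $K$ is algebraically closed, then $\dpic_A(K)$ is transitive on $O(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N'$ be the locus where $\REnd(P)$ is flat of rank $\dim V^i$ in every degree $i$. It is an intersection of immersions by Lemma~\ref{Generators}. If $P\in N'(R)$, the cohomology of $\REnd(P)$ becomes isomorphic to $V_R$ after a faithfully flat extension. Then $P$ lies in $O$ if and only if $\mu_P$ lies in the sheaf orbit of $\mu$. This orbit is an intersection of $\Gamma$-stable immersions (\ref{Orbits}). Their pullbacks do not depend on the choices, and so descend to immersions into $N'$.

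In cases a) and b), all these immersions pull back to isomorphisms. In case c), the transporter from $\mu$ to $\mu_P$ is a torsor over $K$, and so has a rational point.
\end{proof}

\subsection{Infinitesimal deformations}\label{Infinitesimal}
Let $J\subset R$ be a nilpotent ideal, and let $M$ and $\ce$ be as in section~\ref{Models}. A Maurer--Cartan element $\alpha\in\ce^1_J$, i.e.\ a solution of $d\alpha+\alpha^2=0$, defines an $A_\infty$-module or bimodule $M_\alpha$ on $V_R$. It is homotopy unital, because the unit acts by an invertible homotopy idempotent. Call $\alpha$ \emph{admissible} if the underlying complex of $M_\alpha$ is cofibrant. This is automatic if $V$ is bounded above. For admissible $\alpha$, the derived reduction of $M_\alpha$ modulo $J$ is $M_{R/J}$. By \ref{Invertible}, $M_\alpha$ is then a compact generator, resp.\ an invertible bimodule.

\begin{lemma}
\begin{itemize}
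\item[a)] Each object whose derived reduction modulo $J$ is isomorphic to $M_{R/J}$ is isomorphic to $M_\alpha$ for some admissible $\alpha$.
\item[b)] Let $\alpha,\alpha'$ be admissible and suppose that $\xi=\alpha'-\alpha$ lies in $\ce_I$, where $I\subset J$ is an ideal with $IJ=0$. Suppose that $M_\alpha\cong M_{\alpha'}$ and that, in the derived category, each endomorphism of $M_\alpha\ten_RR/I$ lifts to $M_\alpha$. Then $\xi$ is a coboundary in $\ce_I$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Choose a representative which is cofibrant over $R$. Modulo $J$, it is the sum of $V_{R/J}$ and a contractible complex. Lift this decomposition of graded modules and cancel the part on which the differential is invertible. We obtain a homotopy equivalent complex $(V_R,\delta)$ with $\delta\equiv0$ modulo $J$, to which we transfer the structure. Its reduction is minimal, hence isomorphic to $M_{R/J}$ as a dg comodule. It remains to lift this isomorphism to an automorphism of the graded comodule.

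b) The element $\xi$ is a cocycle. An isomorphism is given by $\gamma\in\ce^0_R$ with $d\gamma+[\alpha,\gamma]=-\xi\gamma$. So $\gamma$ is an endomorphism modulo $I$, and the obstruction to lifting it is $-[\xi][\bar\gamma]\in H^1\ce_I$, where $\bar\gamma$ is the reduction modulo $J$. The obstruction vanishes and $[\bar\gamma]$ is invertible.
\end{proof}

\begin{proposition}
\begin{itemize}
\item[a)] If $J^2=0$, the kernels of $\dpic_A(R)\to\dpic_A(R/J)$ and of $G(R)\to G(R/J)$ are both $HH^1(A)\cten J$.
\item[b)] Let $\widehat O\subset O$ be the sheaf of the points which equal $x_0$ modulo a nilpotent ideal. Then $\widehat O$ is the formal spectrum of a complete Noetherian local ring, with tangent space contained in $\fz$. In characteristic zero, it is formally smooth and its tangent space is the image of $\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Take for $M$ the bimodule. The Maurer--Cartan elements are the cocycles $\xi\in\ce^1_J$. The differential of $M_\xi$ is a map of graded $V$-bimodules, so it is the multiplication by an element $\sum z_j\ten t_j$ of $\fz\ten J$. In characteristic zero, the $z_j$ anticommute and have square zero. The complex then comes by base change from a complex of free modules over a polynomial ring, so it is cofibrant. Thus, in all cases, $\xi$ is admissible.

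Cohomologous cocycles give isomorphic bimodules. Since $M_\xi$ is invertible, its endomorphism ring is $HH^0(A)\cten R$, which maps onto $HH^0(A)\cten R/J$. The lemma now identifies the first kernel. On flat $R$-algebras $R'$, the functor $HH^1(A)\cten JR'$ is a sheaf. It maps injectively to the second kernel. This map is locally surjective by Proposition~\ref{Stabilizer}~b), since \'etale covers lift along nilpotent ideals. So it is bijective.

b) Take for $M$ the right module. We use Kuranishi's construction, cf.\ \cite{GM}. A splitting of $\ce^\vee$ gives a retraction $(i,p,h)$ of $\ce$ onto $V$, with $1-ip=dh+hd$ and the usual side conditions. It extends to all $\ce_J$. If $h\alpha\in\ce_{J^n}$, then conjugating by $1+h\alpha$ achieves $h\alpha\in\ce_{J^{n+1}}$. So we may assume that $h\alpha=0$. Then
\[
\alpha=ib-h(\alpha^2),\qquad b=p\alpha\in V^1\ten J.
\]
For each $b$, this equation has a unique solution $\alpha(b)$. If it is a Maurer--Cartan element, write $P_b=M_{\alpha(b)}$. The perturbation lemma transfers the endomorphism algebra $(\ce_R,d+[\alpha(b),?])$ to an $A_\infty$-structure $\mu^b$ on $V_R$, functorially in $R$. For $b=0$ it is a minimal model of $A$, and we have $\mu^b_1\equiv[b,?]$ modulo $J^2$.

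Let $W(R)$ be the set of the $b$ with nilpotent coordinates such that $\alpha(b)$ is a Maurer--Cartan element, $\mu_1^b=0$, and $\mu^b$ lies in the sheaf orbit of $\mu$. By Lemma~\ref{Orbits}, $W$ is a closed formal subscheme of the completion of $V^1$ at the origin. Its tangent space lies in $\fz$. For admissible $\alpha(b)$, we have $P_b\in O(R)$ if and only if $b\in W(R)$. (Flatness of $\REnd(P_b)$ forces $\mu_1^b=0$ by Nakayama's lemma.)

By part a) of the lemma and \ref{Generators}, each point of $\widehat O$ comes locally from an admissible point of $W$. Suppose that $P_b\cong P_{b'}$ for two such points, and that $b\equiv b'$ modulo $J^n$. Modulo $J^{n+1}$, we have $\alpha(b')-\alpha(b)=i(b'-b)$, and endomorphisms lift because $\mu_1^b=0$. Part b) of the lemma gives $b\equiv b'$ modulo $J^{n+1}$. So $b=b'$. It follows that $W\cong\widehat O$ once all points of $W$ are known to be admissible. This is clear if $V$ is bounded above.

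Suppose that $k$ has characteristic zero. The tangent vectors of $W$ lie in $\fz$, so they are admissible as in a). They lift to tangent vectors of $G$, because torsors under $\Out_A$ are formally smooth. By a), they lie in the image of $\chi$. Choose cocycles $\partial_1,\dots,\partial_r$ among the coderivations of $C$ whose images under $\chi$ form a basis of this image. Twisting by $\exp(\sum t_j\partial_j)$ gives compatible deformations of the bimodule $V$ over the rings $k[t]/(t)^n$. Their underlying complexes come from a complex of free modules over $k[[t_1,\dots,t_r]]$, so they are admissible. We obtain a morphism $\Spf k[[t_1,\dots,t_r]]\to W$ which takes admissible values and is bijective on tangent spaces. Since its source is formally smooth, it is an isomorphism.
\end{proof}

\subsection{Subvarieties}\label{Subvarieties}
In \ref{Subvarieties} and \ref{Rigidity}, the field $k$ is algebraically closed. Varieties are integral. A \emph{subvariety} of $N$ is a monomorphism to $N^\flat$ from a smooth affine variety.

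\begin{lemma}
\begin{itemize}
\item[a)] For each morphism from a variety $T$ to $N^\flat$, a dense open subset of $T$ maps flatly onto a subvariety.
\item[b)] Each $z\in|N|$ is the generic point of a subvariety, whose dimension $\dim z$ only depends on $z$.
\item[c)] If $z\in|O|$, then $\dim z\leq\dim\fz$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \ref{Generators}, the equivalence relation $T\times_NT$ is a subscheme of $T\times T$. After shrinking $T$, both its projections are flat. The fppf quotient is then a reduced, irreducible and quasi-separated algebraic space of finite type \cite[04S6]{Stacks}, and it embeds into $N^\flat$. It has a dense open subspace which is a smooth affine variety \cite[06NH]{Stacks}.

b) A module over a field is defined over a finitely generated subalgebra, so we can apply a). If $Y$ and $Y'$ have the same generic point in $N$, then $Y\times_NY'$ maps to both by monomorphisms whose images contain the generic points. So the function fields agree.

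c) After extending $k$, the subvariety $Y$ with generic point $z$ has a rational point $y$ lying in $O$. By \ref{Equations}~b), $\Spec\co_{Y,y}$ maps into $O$. So the tangent space of $Y$ at $y$ embeds into that of $O$, which is isomorphic to that of $\widehat O$ by \ref{Equations}~c).
\end{proof}

Let $m$ be the maximal dimension of a point of $|O|$. Fix a subvariety $Y$ of dimension $m$ whose generic point $\eta$ lies in $|O|$. These properties persist over any algebraically closed extension $K$ of $k$. Indeed, each point of $|O_K|$ lies on the base change of a subvariety of dimension at most $m$.

\subsection{Rigidity}\label{Rigidity}
\begin{proposition}
Let $D$ be a valuation ring and suppose that $x\in O(D)$ maps the closed point into $|Y|$. After replacing $D$ by a valuation ring dominating it, we can find
\begin{itemize}
\item[--] a subfield $K\subset D$ containing $k$ and mapping onto the residue field,
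\item[--] a bimodule $X\in\dpic_A(D)$ with $x=yX$, where $y\in Y(K)$ is the closed point of $x$,
\item[--] an open subset $U\subset Y_D$, containing the closed fibre, which $X$ translates into $Y$.
\end{itemize}
In particular, $x$ factors through $Y$.
\end{proposition}

\begin{proof}
We have $x=x_0X_1$ for a bimodule $X_1$ over a faithfully flat $D$-algebra. In this algebra, choose a prime above the maximal ideal, and a minimal prime contained in it. The resulting local domain dominates $D$. It is dominated by a valuation ring with algebraically closed fraction field, and we replace $D$ by that ring. A maximal subfield $K\subset D$ containing $k$ is algebraically closed. It maps onto the residue field, since otherwise we could adjoin a lift of a transcendental element. Extend scalars to $K$. Let $X_0$ be the reduction of $X_1$, and put $y=x_0X_0$ and $X=X_0^{-1}X_1$. Then $x=yX$, and the reduction of $X$ is trivial.

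Translation by $X$ is a morphism $Y_D\to N^\flat$. The ring $D$ is the filtered union of its finitely generated normal subalgebras. So this morphism comes from a morphism
\[
f:T=S\times Y\longrightarrow N^\flat,
\]
where $S$ is a normal variety dominated by $\Spec D$. If $s\in S$ is the image of the closed point, then $f$ restricts to the given inclusion on $\{s\}\times Y$.

The generic point of $T$ is sent to $\eta X$. This point lies in $|O|$, so its dimension is at most $m$. By Lemma~\ref{Subvarieties}~a), the fibres of the first projection $T\times_NT\to T$ have local dimension at least $\dim S$ at the generic point of the diagonal. By upper semicontinuity \cite[13.1.3]{EGA}, the same is true at every point of the diagonal. Pull back along $\{s\}\times Y\subset T$. We obtain the projection $Y\times_NT\to Y$ with a section $\sigma$, and its generic fibre has a component of dimension at least $\dim S$ through $\sigma(\eta)$. The closure $Z$ of this component is a variety containing $\sigma(Y)$, and
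\[
\dim Z\geq m+\dim S=\dim T.
\]
The projection $Z\to T$ is a monomorphism, because $Y\to N$ is one. So it is birational and quasi-finite. Since $T$ is normal, it is an open immersion by Zariski's main theorem. Its image contains $\{s\}\times Y$ and is mapped into $Y$ by $f$. We take for $U$ the preimage of this image in $Y_D$.

The open set $U$ contains the closed point of the section $y$, hence the whole section. So $x=yX$ factors through $Y$. As $Y$ is a subsheaf of $N$, this also holds over the original valuation ring.
\end{proof}

\subsection{Charts}\label{Charts}
Over any field, call \emph{chart} a monomorphism $Y\to O$ with the following two properties. The source is a smooth affine scheme with an \'etale map to an affine space, and the pullback along each $\Spec R\to O$ is an immersion with open image. These images define an open subsheaf $O_Y\subset O$.

\begin{proposition}
If $k$ is algebraically closed, then $O$ has a chart $Y$, and the translates of $O_Y$ under $\dpic_A(k)$ cover $O$.
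\end{proposition}

\begin{proof}
Let $Y$ be as in \ref{Subvarieties}.

\emph{First step: a dense open subset of $Y$ lies in $O$.} The projection $Y_K\to Y$ is open, so we may extend $k$ and assume that some $y\in Y(k)$ lies in $O$. Then $\Spec\co_{Y,y}$ maps into $O$. Apply \ref{Rigidity} to a valuation ring dominating $\co_{Y,y}$. Over a field $L$, we obtain a rational map $y'\mapsto y'X$ from $Y_L$ to $Y$, which is defined at $y$ and sends it to $\eta$. This map is defined over a finitely generated subfield of $L$, the function field of a $k$-variety $S$. So it spreads out to a morphism $F:U\to Y$, where $U\subset S\times Y$ is open and $F(?,y)$ is dominant.

The morphism $(F,pr_2):U\to Y\times Y$ then has a nonempty fibre of dimension $\dim S-m$. Hence its image has dimension $2m$ and contains a dense open set. Therefore $F(?,y')$ is dominant for all closed points $y'$ of a dense open subset $Y'\subset Y$. For these points, $y'X$ lies over $\eta$, so that $y'$ lies in $O$. By \ref{Equations}~b) and a), we have $Y'\subset O$.

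\emph{Second step: the chart.} Shrink $Y$ so that it lies in $O$ and has \'etale coordinates. Let $\Spec R\to O$ be given. By \ref{Generators}, $Z=Y\times_O\Spec R$ is a scheme and $Z\to\Spec R$ is a finitely presented monomorphism. Its image is constructible. By \ref{Rigidity}, a morphism from the spectrum of a valuation ring to $\Spec R$ lifts to $Z$ as soon as its closed point lies in this image. So the image is stable under generization, hence open, and $Z$ is proper over it by the valuative criterion. A proper monomorphism is a closed immersion. Thus $Y$ is a chart.

\emph{Third step: the translates cover.} Let $z\in|O|$ be the generic point of a subvariety $Y'$. Suppose first that $Y'$ has a rational point $y'$ in $O$. Then $y'\in Yg$ for some $g\in\dpic_A(k)$, and $\Spec\co_{Y',y'}$ maps into $O$. Since $O_Yg$ is open, $z$ lies in $|Yg|$.

In general, such a point $y'$ exists over an algebraically closed extension $K$. So the generic point of $Y'_K$ lies in a translate of $Y_K$. By constructibility, a dense open subset of $Y'_K$ lies in this translate. Hence a dense open subset of $Y'$ lies in $|O|$. It contains a rational point, and we are in the first case.
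\end{proof}

\subsection{A tubular neighbourhood}\label{Tubular}
\begin{proposition}
Let $k$ be arbitrary and let $Y$ be a chart. Then $O_Y$ is the formal spectrum of a Noetherian adic ring, and its reduced subscheme is $Y$.
\end{proposition}

\begin{proof}
Let $Q\subset Y\times O$ be the sheaf of the pairs $(y,x)$ such that $x=y$ modulo a nilpotent ideal. Let $Q_n\subset Q$ be defined by the condition that the $(n+1)$-th power of the ideal of the locus $x=y$ vanishes. Locally on $Y$ for the fpqc topology we have $y=x_0g$, and $(y,x)\mapsto(y,xg^{-1})$ identifies $Q$ with $Y\times\widehat O$. By \ref{Infinitesimal} and descent, the $Q_n$ are finite $Y$-schemes. Hence $Q$ is the formal spectrum of a Noetherian ring, complete for the ideal $\mathfrak q$ of $Q_0=Y$.

The completion of $Y\times Y$ along the diagonal maps to $Q$ by a monomorphism. So $\mathfrak q/\mathfrak q^2\to\Omega^1_Y$ is onto. Let $t=(t_1,\dots,t_m)$ be \'etale coordinates on $Y$. Choose $s_j\in\mathfrak q$ whose restriction to this completion equals $t_j(y)-t_j(x)$ to first order. Let $\Sigma\subset Q$ be the zero locus of $s=(s_1,\dots,s_m)$. We claim that the second projection $\Sigma\to O_Y$ is an isomorphism.

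Let $x\in O_Y(R)$. Since $Y$ is a chart, $x$ reduces to a point $\bar y\in Y(R/J)$ for some nilpotent ideal $J$. It suffices to show, for every such $J$, that $\bar y$ has a unique lift $y\in Y(R)$ with $s(y,x)=0$. By induction, we may assume that $J^{n+1}=0$, with $n\geq1$, and that the claim holds modulo $J^n$. The solution modulo $J^n$ has a lift $y$ by smoothness. Its other lifts are the $y+\theta$, where $\theta$ is a derivation with values in $J^n$, and $\theta\mapsto\theta(t)$ is a bijection onto $(J^n)^m$. It is therefore enough to check that
\[
s(y+\theta,x)=s(y,x)+\theta(t).
\]
The pair $(y,y+\theta)$ and the diagonal image of $x$ define a point of $Q$ with values in $R\times_{R/J^n}R$. Apply the ring homomorphism $(a,a')\mapsto(\bar a,a'-a)$ to the trivial extension $R/J\oplus J^n$. It sends this point to the point $(\bar y+\theta,\bar y)$ of $Y\times Y$, where $s$ has the value $\theta(t)$. This is the required identity.
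\end{proof}

\subsection{Proof of the main result}
\emph{Algebraically closed fields.} By \ref{Charts} and \ref{Tubular}, $O$ is a formal scheme, locally formally of finite type, and $O_{red}$ is smooth of pure dimension $m$. The morphism $G\to O$ is a torsor under $\Out_A$. So it is affine and faithfully flat, and $G$ is a formal scheme. Since $x_0$ is a closed point, $\Out_A$ is closed in $G$. The diagonal of $O$ pulls back to the closed subsheaf of $G\times G$ defined by $g'g^{-1}\in\Out_A$. Hence $O$ is separated, and so is $G$.

Let $O^0$ be the connected component of $x_0$. It is irreducible, and we may assume that it contains $Y$. Its preimage $G'$ is its stabilizer in $G$, and the preimage $G_Y$ of $Y$ is an affine scheme. For each geometric point $g$ of $G'$, the open sets $|Y|$ and $|Yg|$ meet. This means that $g\in G_Y^{-1}G_Y$. So $G'$ and $O^0$ are quasi-compact, and so are the other components, which are translates of $O^0$.

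The structure constants of $\mu$ lie in a countable algebraically closed subfield $k_0$. Over $k_0$, there are only countably many isomorphism classes of compact modules. So $O$ has countably many components over $k_0$, and hence over $k$.

We will also need that each finite set of closed points $x_0g_j$ of $O^0$ lies in a single translate of $Y$. By flatness, the sets $g_j^{-1}|G_Y|$ are dense and open in $|G'|$. Their intersection contains a rational point $g$, because $G_Y$ is the limit of a sequence of finite type schemes with surjective transition maps. Then all $x_0g_j$ lie in $Yg^{-1}$.

\emph{Arbitrary fields.} Separatedness of $O$ descends from $\bar k$. A closed point $z$ of $O_{\bar k}$ is defined over a finite extension, since $N^\flat$ commutes with filtered colimits. Its finitely many conjugates lie in a chart $Y'$ which is a disjoint union of translates of $Y$. This chart is defined over a finite normal extension $k'$, and $O_{Y'}\subset O_{k'}$ is affine by \ref{Tubular}. The intersection of its conjugates is an affine formal scheme $\Spf\Lambda'$ containing $z$. It is the preimage of an open subsheaf $U\subset O$, and $\Lambda'=\Lambda\ten k'$, where $\Lambda$ is the ring of functions on $U$.

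Take finitely many generators of an ideal of definition of $\Lambda'$. The non-leading coefficients of their characteristic polynomials over $\Lambda$ vanish at all points of $U$. By the Cayley--Hamilton theorem, they generate an ideal $\mathfrak a\subset\Lambda$ such that $\mathfrak a\Lambda'$ is an ideal of definition. So the morphism $U\to\Spf\Lambda$ becomes an isomorphism over $k'$, and hence is one. Thus $O$ is a formal scheme, and so is $G$. The other properties in c) descend from $\bar k$ or were proved in \ref{Stabilizer} and \ref{Infinitesimal}.

\emph{Points and Lie algebra.} Let $K$ be algebraically closed. The map $\dpic_A(K)\to G(K)$ is injective by \ref{Stabilizer}~b), and surjective by \ref{Equations}~c) and \ref{Stabilizer}~a). This completes the proof of a).

By \ref{Infinitesimal}, the tangent space of $G$ is $HH^1(A)$, and all its elements are represented by bimodules which are cofibrant over $k[\eps]/(\eps^2)$. Their commutators may therefore be computed in the relative derived category, and Keller's theorem (\ref{KellerThm}) gives the bracket. An invertible $A$-$B$-bimodule induces an isomorphism $\dpic_A\cong\dpic_B$ by conjugation, and this is compatible with his identification. We have proved b).

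\emph{Characteristic zero.} The description of $\widehat O$ was obtained in \ref{Infinitesimal}. The preimage of $O_{red}$ in $G$ is a torsor under $\Out_A$ over a smooth scheme. So it is reduced and equals $G_{red}$. It is a subgroup because $k$ is perfect. Its Lie algebra is the preimage under $\chi$ of the $m$-dimensional tangent space of $O_{red}$. If $r=m$, then $O=O_{red}$ by homogeneity, and $G$ is a scheme. Conversely, group schemes in characteristic zero are reduced \cite[047O]{Stacks}. So if $G$ is a scheme, then $G=G_{red}$ and $r=m$. This proves d). \qed

\end{document}
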